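\documentclass[reqno,10pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the stability of observable quantum filters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Why does an observable quantum filter forget its initial state? We give a
short proof of van Handel's stability theorem, for an arbitrary unital
$C^*$-algebra and under the original hypotheses. The mean distance between
two filters is written as the difference of two deterministic states, and a
single weak$^*$ limit shows that these states merge. The proof needs no
change of measure, martingale convergence or approximation of observables.
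\end{abstract}

\maketitle

\section{Introduction}

An experimenter who monitors an open quantum system has access only to a
detector record, such as a homodyne current or a list of photon arrival
times. The observables of the system must be estimated from this record.
The least squares estimates are provided by the quantum filter, which goes
back to Belavkin~\cite{Bel92} (see Ref.~\cite{BHJ07} for an exposition).

To run the filter one has to supply an initial state, which is usually a
guess. Van Handel~\cite{HanQ} proved that the guess is eventually forgotten
if the model is \textit{observable}, meaning that the law of the record
determines the initial state, and if the true law of the record is
absolutely continuous with respect to the presumed one. His proof follows
his classical argument~\cite{HanO}, which builds on work of Chigansky and
Liptser~\cite{CL06}, and has three parts. First, the observations are
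represented on a probability space, where the Radon-Nikodym theorem, the
Bayes formula and martingale convergence give stability for those
observables that predict the record. Next, the Hahn-Banach theorem and the
Jordan decomposition of functionals on a $C^*$-algebra show that these
observables span a norm dense subspace. Finally, stability is extended to
the closure. We know of no other proof in this generality. For classical
models there is a second route~\cite{HanU}, through regular conditional
probabilities and the Blackwell-Dubins theorem~\cite{BD62}, and for finite
hidden Markov models Mehta~\cite{Meh26} has recently given a proof by
control-theoretic duality. Finite dimensional quantum filters are also known
to be stable under a purification hypothesis~\cite{ABP21}.

The purpose of this note is to replace all three parts of the original proof
by one passage to the limit. Fix a self-adjoint observable $X$, and combine
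the two filters into two new estimators. The first follows whichever filter
currently gives the larger estimate of $X$, and the second follows the other
one. Averaging over the record, we obtain two ordinary states $\sigma_t^+$
and $\sigma_t^-$ of the system. As $|a-b|=\max(a,b)-\min(a,b)$, the mean
distance between the two estimates is exactly
$\sigma_t^+(X)-\sigma_t^-(X)$. We then take a limit point of this pair of
states. The two limiting states produce the same law of the record, because
the limiting prediction error is orthogonal to every function of the record,
itself included. By the very definition of observability, they are equal.

Some of the ingredients have precedents. Lemma~\ref{lem:pred}, whose short
proof we include, is taken from Ref.~\cite{HanQ}. Observability is combined
with compactness, for classical signals in a compact metric space, in
Prop.~3.5 of Ref.~\cite{HanU}, which is the closest relative of our
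argument. Comparing two forecasts on the event where one exceeds the other
is familiar from the theory of calibration~\cite{Daw85,KLS99}. What we add
is the pair $\sigma_t^\pm$, which lets us apply observability to
deterministic states, and the observation that orthogonality in the same
limit does the work of a merging theorem. The model and the theorem are
stated in section~\ref{sec:model}, and the entire proof is in
section~\ref{sec:proof}. Section~\ref{sec:remarks} records two by-products.
Like the original proof, ours gives no rate of convergence.

\section{The model and the stability theorem}
\label{sec:model}

We work in the setting of Ref.~\cite{HanQ}. If $\Phi$ is a normal state on a
von Neumann algebra $\mathfrak{A}$, a \textit{conditional expectation} onto
a von Neumann subalgebra $\mathfrak{B}$ is a positive, unital, linear
$\mathfrak{B}$-bimodule map
$\Phi(\,\cdot\,|\mathfrak{B}):\mathfrak{A}\to\mathfrak{B}$ that preserves
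$\Phi$. In particular,
\begin{equation}
\label{eq:ce}
	\Phi(B\,\Phi(A|\mathfrak{B}))=\Phi(BA)\qquad
	\forall\,A\in\mathfrak{A},~B\in\mathfrak{B}.
\end{equation}
The model consists of the following objects:
\begin{itemize}
\item a unital $C^*$-algebra $\mathcal{A}$, whose set of states is denoted
by $\mathcal{S}$;
\item a von Neumann algebra $\mathfrak{M}$, an increasing family of von
Neumann subalgebras $\mathfrak{M}_{t]}$, and $^*$-homomorphisms
$j_t:\mathcal{A}\to\mathfrak{M}_{t]}$, where $t\ge0$;
\item for each $\rho\in\mathcal{S}$, a normal state $\Phi_\rho$ on
$\mathfrak{M}$ with $\Phi_\rho\circ j_0=\rho$, which admits a conditional
expectation onto each $\mathfrak{M}_{t]}$;
\item the observations, which are self-adjoint operators
$Y_t^1,\ldots,Y_t^n$ affiliated to $\mathfrak{M}_{t]}$ that vanish at $t=0$.
\end{itemize}
Let $\mathfrak{Y}_{t]}$ be the von Neumann algebra generated by the
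observations up to time $t$, and let
$\mathfrak{Y}=(\bigcup_t\mathfrak{Y}_{t]})''$. The restriction of
$\Phi_\rho$ to $\mathfrak{Y}$ is the \textit{observation law} of $\rho$.

There are two standing assumptions. The first is \textit{nondemolition}:
each $\mathfrak{Y}_{t]}$ is commutative and commutes with
$j_t(\mathcal{A})$. Then $\mathfrak{Y}$ is commutative, and $\Phi_\rho$
admits a conditional expectation from $\mathfrak{M}\cap\mathfrak{Y}_{t]}'$
onto $\mathfrak{Y}_{t]}$ (Thm.~3.16 in Ref.~\cite{BHJ07}). Fixing any
version of it, we define the \textit{filter}
$$
	\pi_t^\rho(X)=\Phi_\rho(j_t(X)|\mathfrak{Y}_{t]}),\qquad
	X\in\mathcal{A}.
$$
The second is a time-homogeneous \textit{Feller property}. Given finitely
many times $r_\ell>0$, indices $k_\ell\in\{1,\ldots,n\}$ and bounded
continuous functions $f_\ell:\mathbb{R}\to\mathbb{R}$, put
$$
	\xi_t=\prod_\ell f_\ell(Y^{k_\ell}_{t+r_\ell}-Y^{k_\ell}_t)
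	\in\mathfrak{Y}.
$$
The assumption is that for each such family $\xi$ there is a
$Z\in\mathcal{A}$ with
\begin{equation}
\label{eq:feller}
	\Phi_\rho(\xi_t|\mathfrak{M}_{t]})=j_t(Z)\qquad
	\forall\,t\ge0,~\rho\in\mathcal{S}.
\end{equation}
We call $Z$ a \textit{predictor} of $\xi$. The choice $f_\ell=1$ puts $I$ in
the range of $j_t$, so $j_t$ is unital. Thus
$\pi_t^\rho:\mathcal{A}\to\mathfrak{Y}_{t]}$ is a positive unital linear
map, and in particular a contraction.

\begin{remark}
The model of Ref.~\cite{HanQ} carries some further structure, such as a
Markov semigroup for $j_t$ and an identification of $\mathfrak{M}_{0]}$ with
$\mathcal{A}^{**}$. We omit it because it is not used.
\end{remark}

\begin{definition}[Observability]
The model is \emph{observable} if any two states in $\mathcal{S}$ with the
same observation law are equal.
\end{definition}

The following is the main result, Thm.~2.5, of Ref.~\cite{HanQ}.

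\begin{theorem}[van Handel]
\label{thm:main}
Let the model be observable. Let $\rho_1,\rho_2\in\mathcal{S}$ have
absolutely continuous observation laws, in the sense that
$\Phi_{\rho_2}(P)=0$ implies $\Phi_{\rho_1}(P)=0$ for every projection
$P\in\mathfrak{Y}$. Then
$$
	\lim_{t\to\infty}
	\Phi_{\rho_1}(|\pi_t^{\rho_1}(X)-\pi_t^{\rho_2}(X)|)=0
	\qquad\forall\,X\in\mathcal{A}.
$$
\end{theorem}

\section{From observability to stability}
\label{sec:proof}

We first note two immediate properties of predictors, and then construct the
states $\sigma_t^\pm$ and pass to the limit. Apart from spectral
projections, we rely on two textbook facts (see, e.g., Ref.~\cite{Tak02}).
By the Banach-Alaoglu theorem, $\mathcal{S}$ and the closed balls of
$\mathfrak{Y}$ are weak$^*$ compact. By the bicommutant theorem, a unital
$^*$-algebra of operators is weak$^*$ dense in the von Neumann algebra that
it generates.

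\subsection{Predictors}

\begin{lemma}
\label{lem:pred}
If $Z$ is a predictor of $\xi$, then
\begin{equation}
\label{eq:pred}
	\Phi_\rho(B\,\pi_t^\rho(Z))=\Phi_\rho(B\,\xi_t)\qquad
	\forall\,\rho\in\mathcal{S},~t\ge0,~B\in\mathfrak{Y}_{t]}.
\end{equation}
Moreover, two states that agree on all predictors have the same observation
law.
\end{lemma}

\begin{proof}
By \eqref{eq:ce} and \eqref{eq:feller}, both sides of \eqref{eq:pred} equal
$\Phi_\rho(B\,j_t(Z))$. For $t=0$ and $B=I$ this gives
$\Phi_\rho(\xi_0)=\rho(Z)$. The operators $\xi_0$ span a unital
$^*$-algebra that generates $\mathfrak{Y}$, so these values determine the
normal state $\Phi_\rho$ on $\mathfrak{Y}$.
\end{proof}

\subsection{The upper and lower states}

\begin{proof}[Proof of theorem \ref{thm:main}]
Write $\Phi_i=\Phi_{\rho_i}$ and $\pi_t^i=\pi_t^{\rho_i}$. By the triangle
inequality in the commutative algebra $\mathfrak{Y}$, we may assume that
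$X=X^*$. Let $E_t\in\mathfrak{Y}_{t]}$ be the spectral projection of
$\pi_t^1(X)-\pi_t^2(X)$ for $[0,\infty)$, and let $S_t=2E_t-I$. For
$A\in\mathcal{A}$, put
\begin{align*}
	\sigma_t^+(A)&=\Phi_1\big(E_t\,\pi_t^1(A)+(I-E_t)\,\pi_t^2(A)\big),\\
	\sigma_t^-(A)&=\Phi_1\big(E_t\,\pi_t^2(A)+(I-E_t)\,\pi_t^1(A)\big).
\end{align*}
These are states on $\mathcal{A}$, as the maps $\pi_t^i$ are positive and
unital and their values commute with $E_t$. Their difference is
\begin{equation}
\label{eq:diff}
	\sigma_t^+(A)-\sigma_t^-(A)=
	\Phi_1\big(S_t\,(\pi_t^1(A)-\pi_t^2(A))\big),
\end{equation}
which for $A=X$ equals $e_t:=\Phi_1(|\pi_t^1(X)-\pi_t^2(X)|)$.

Choose a sequence of times $t\to\infty$ along which $e_t$ tends to its limit
superior, and fix a free ultrafilter on this sequence. Let $\lim$ denote the
weak$^*$ limit along the ultrafilter. By compactness,
$\sigma^\pm=\lim\sigma_t^\pm$ exist in $\mathcal{S}$, and
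\begin{equation}
\label{eq:limsup}
	\limsup_{t\to\infty}e_t=\sigma^+(X)-\sigma^-(X).
\end{equation}

Let $Z$ be a predictor of $\xi$. The operators
$W_t=S_t\,(\xi_t-\pi_t^2(Z))\in\mathfrak{Y}$ are uniformly bounded, so
$W=\lim W_t$ exists in $\mathfrak{Y}$. Apply \eqref{eq:pred} with
$\rho=\rho_1$ in \eqref{eq:diff}, and then with $\rho=\rho_2$ and $BS_t$ in
place of $B$. This gives
$$
	\sigma_t^+(Z)-\sigma_t^-(Z)=\Phi_1(W_t),\qquad\quad
	\Phi_2(BW_t)=0\quad\forall\,B\in\mathfrak{Y}_{t]}.
$$
In the limit, the second identity yields $\Phi_2(BW)=0$ for all
$B\in\bigcup_s\mathfrak{Y}_{s]}$, and hence, by normality and weak$^*$
density, for all $B\in\mathfrak{Y}$. In particular, $\Phi_2(W^*W)=0$. A
normal state vanishes on $W^*W$ exactly when it vanishes on the spectral
projection of $W^*W$ for $(0,\infty)$, so absolute continuity gives
$\Phi_1(W^*W)=0$. The first identity now yields
$$
	|\sigma^+(Z)-\sigma^-(Z)|^2=|\Phi_1(W)|^2\le\Phi_1(W^*W)=0.
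$$
By lemma~\ref{lem:pred}, the states $\sigma^+$ and $\sigma^-$ have the same
observation law. As the model is observable they are equal, and
\eqref{eq:limsup} completes the proof.
\end{proof}

\begin{remark}
It matters that we average over the record before using compactness. The
classical argument of Ref.~\cite{HanU} applies compactness to the filters
along each sample path. It therefore needs versions of the filters as random
measures, and a merging theorem whose null set does not depend on the
function being predicted. The states $\sigma_t^\pm$ are not random, so no
such questions arise here, even if $\mathcal{A}$ is not separable. The
exchange of the filters on $I-E_t$ is what makes averaging harmless: without
it we would control only $|\Phi_1(\pi_t^1(X)-\pi_t^2(X))|$.
\end{remark}

\section{Further remarks}
\label{sec:remarks}

Observability entered only in the last sentence of the proof. Without it,
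\eqref{eq:limsup} still gives stability for every $X$ on which any two
states with the same observation law agree. (Such $X$ form a self-adjoint
subspace, so the reduction to $X=X^*$ remains valid.) This recovers
Cor.~3.6 of Ref.~\cite{HanQ}.

Nor does the proof require the times to be deterministic. Using it at
stopping times, in the manner of Ref.~\cite{AEI74}, we obtain an algebraic
form of almost sure convergence. For classical filters, almost sure
convergence was proved in Refs.~\cite{HanO,HanU}.

\begin{proposition}
Under the hypotheses of theorem~\ref{thm:main}, let $X=X^*\in\mathcal{A}$
and $\varepsilon>0$. Let $G_t$ be the spectral projection of
$|\pi_t^{\rho_1}(X)-\pi_t^{\rho_2}(X)|$ for $(\varepsilon,\infty)$. Then
$$
	\lim_{s\to\infty}\Phi_{\rho_1}\Big(\bigvee_{t\ge s}G_t\Big)=0.
$$
\end{proposition}

\begin{proof}
We keep the notation of section~\ref{sec:proof}. If the claim fails, then by
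normality there are $\delta>0$ and finite sets $F_m\subset[m,\infty)$,
$m\in\mathbb{N}$, with $\Phi_1(\bigvee_{t\in F_m}G_t)\ge\delta$. For
$t\in F_m$, put
$$
	Q_{m,t}=G_t\prod_{r\in F_m,\,r<t}(I-G_r),
$$
omitting the factor $G_t$ when $t=\max F_m$. The projections
$Q_{m,t}\in\mathfrak{Y}_{t]}$, $t\in F_m$, sum to $I$. For any family $C_t$,
write $C_{(m)}=\sum_{t\in F_m}Q_{m,t}C_t$. Then the maps $\pi^i_{(m)}$ are
positive and unital, the operators $\xi_{(m)}$ are uniformly bounded, and
$E_{(m)}$ is the spectral projection of $\pi^1_{(m)}(X)-\pi^2_{(m)}(X)$ for
$[0,\infty)$. Applying \eqref{eq:pred} term by term gives
$$
	\Phi_i(BS_{(m)}\pi^i_{(m)}(Z))=\Phi_i(BS_{(m)}\xi_{(m)})\qquad
	\forall\,B\in\mathfrak{Y}_{m]},~i=1,2.
$$
These are the only properties used in the proof of theorem~\ref{thm:main}.
That proof, with $(m)$ in place of $t$, thus shows that
$\Phi_1(|\pi^1_{(m)}(X)-\pi^2_{(m)}(X)|)\to0$. But this quantity is at least
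$\varepsilon\,\Phi_1(G_{(m)})=\varepsilon\,\Phi_1(\bigvee_{t\in F_m}G_t)
\ge\varepsilon\delta$, a contradiction.
\end{proof}

\end{document}
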